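\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\allowdisplaybreaks

\begin{document}

\title[Subcritical long-range Klein--Gordon equations]{Modified scattering for the real defocusing Klein--Gordon equation with subcritical long-range power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real solutions of $u_{tt}-\Delta u+u+|u|^{p-1}u=0$ in $\mathbb R^{1+d}$ below the long-range threshold $p=1+2/d$. For all $d\ge1$ and $1+1/d<p<1+2/d$, we prove sharp decay and modified scattering for an open set of finitely differentiable data on a hyperboloid. The initial amplitude is positive, has bounded logarithmic derivatives and may decay at infinity. The energy may be arbitrarily large. The proof uses the nodal hypersurfaces as time slices, together with an energy that follows each frequency through the parametric resonances. For $1<p<1+1/d$, we show that these resonances make the linearized flow at Lorentz-invariant solutions grow faster than any power of time.
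\end{abstract}
\maketitle

\section{Introduction}

We consider real-valued solutions of the defocusing Klein--Gordon equation
\begin{equation}\label{kg}
u_{tt}-\Delta_xu+u+|u|^{\alpha}u=0,\qquad (t,x)\in\mathbb R^{1+d},\qquad \alpha=p-1>0 .
\end{equation}
Free waves decay like $t^{-d/2}$, so $|u|^\alpha$ is expected to have size $t^{-\sigma}$, where
\[
\sigma=d(p-1)/2 .
\]
If $p\le1+2/d$, this is not integrable and ordinary scattering fails \cite{Gl,Ma}. The problem is then to find the correct asymptotics. For small data scattering above this power, see Sasaki \cite{Sa} and the references there.

At the critical power $p=1+2/d$, the phase acquires a logarithmic correction. For $d=1$ and small data, this was proved by Delort \cite{De}, Lindblad--Soffer \cite{LS} and Hayashi--Naumkin \cite{HN}. For $d=2,3$, Masaki--Segata \cite{MS1,MS2} solved the final state problem.

Below the critical power, the results we know concern Schr\"odinger and Hartree equations. For local power nonlinearities, Hayashi--Kaikina--Naumkin \cite{HKN} treated non-vanishing analytic data for $d=1$. Han treated a range of powers for $d\ge2$ and non-vanishing data (see the account in \cite{SW}). Shen--Wu \cite{SW} constructed modified wave operators for all $0<\sigma<1$, for small analytic final data with bounded logarithmic gradient. For $d=1$ and finite regularity, Kawamoto--Mizutani \cite{KM} solved the final state problem when $2/\sqrt7<\sigma<1$, and Miyazaki \cite{Mi} solved the small data initial value problem when $4/5<\sigma<1$. Cazenave--Naumkin \cite{CN} developed the use of non-vanishing data to avoid the singularity of $|u|^\alpha u$ at $u=0$.

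We have found no result in the literature on the asymptotics of \eqref{kg} for $p<1+2/d$. Two new obstacles appear. First, a real solution changes sign twice in each period, so it meets the singularity of the nonlinearity even if its amplitude never vanishes. Second, the linearized potential $p|u|^\alpha$ oscillates in time and contains infinitely many harmonics. This causes parametric resonance, a phenomenon familiar in cosmology \cite{KLS,LA}. Data of finite regularity contain arbitrarily high frequencies, and dispersion carries them through the resonances. This paper treats the initial value problem for $1/2<\sigma<1$ in every dimension.

As in \cite{Kl}, we write $(t,x)=\tau y$ inside the forward light cone. Here $\tau=\sqrt{t^2-|x|^2}$, and $y$ lies on the unit hyperboloid $\HH$, with metric $h$ and $y^0=t/\tau$. The operators $\nabla,\dv,\Delta$ are those of $\HH$. Then $v=\tau^{d/2}u$ solves
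\begin{equation}\label{veq}
v_{\tau\tau}+v+\tau^{-\sigma}|v|^\alpha v=\tau^{-2}(\Delta v-c_dv),\qquad c_d=d(2-d)/4,
\end{equation}
and we prescribe
\begin{equation}\label{data}
(v,v_\tau)|_{\tau=\tau_0}=(a,\,ab).
\end{equation}
We use the notation
\begin{gather*}
|f|_i=\|f\|_{C^i(\HH)},\qquad \|f\|_i=\sup_{y_0\in\HH}\|f\|_{H^i(B_1(y_0))},\qquad \|f\|=\|f\|_{L^2(\HH)},\\
\kappa=\frac1\pi\int_0^\pi|\cos\theta|^{p+1}d\theta .
\end{gather*}

\begin{definition}
A regular solution is a function $v\in W^{2,\infty}_{loc}([\tau_0,\infty)\times\HH)$ that satisfies \eqref{veq} almost everywhere, together with \eqref{data}.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$, $1+\frac1d<p<1+\frac2d$ and $L\ge1$. There is an integer $r=r(d,p,L)$ such that, for every $K\ge1$, there are $\tau_*$ and $C$ with the following property. Suppose that $\tau_0\ge\tau_*$ and
\begin{equation}\label{ass}
0<a\le K,\qquad |\nabla\log a|_0\le L,\qquad |\nabla\log a|_r\le K,\qquad |b|_r\le\tau_0^{-2}.
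\end{equation}
Then \eqref{veq}--\eqref{data} has a unique regular solution. There are continuous functions $a_+,\varphi_+$ on $\HH$, with $|a_+/a-1|\le C\tau_0^{-1/2}$, such that
\begin{equation}\label{asy}
|v-a_+\cos\Theta|+|v_\tau+a_+\sin\Theta|+\tau^{-1}|\nabla v|\le C\,a(y)\,\tau^{\frac12-\sigma}
\end{equation}
for all $\tau\ge\tau_0$ and $y\in\HH$, where
\[
\Theta=\tau+\frac{\kappa}{1-\sigma}\,\tau^{1-\sigma}a_+(y)^{p-1}+\varphi_+(y).
\]
If also $\int_\HH a^2y^0\,dy<\infty$, then $u=\tau^{-d/2}v$ extends to a global finite energy solution of \eqref{kg}. Its energy in $\{|x|^2>t^2-\tau_0^2\}$ tends to zero as $t\to+\infty$.
\end{theorem}

The proof rests on a polynomial growth bound for a linearized equation. The next theorem shows that such a bound is false below $p=1+1/d$.

\begin{theorem}\label{inst}
Let $1<p<1+\frac1d$, and let $\bar v(\tau)\not\equiv0$, $\tau\ge\tau_0$, be a solution of \eqref{veq} that is independent of $y$. There are no constants $C,r$ such that all solutions $z$ of the linearization of \eqref{veq} at $\bar v$ satisfy
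\[
\|(z,z_\tau)(\tau)\|\le C\tau^C\|(z,z_\tau)(\tau_0)\|_{H^r(\HH)}\qquad(\tau\ge\tau_0).
\]
\end{theorem}

\begin{remark}
With strict inequalities, \eqref{ass} defines an open set of data for the norm $|v/a|_{r+1}+|v_\tau/a|_r$. In particular, \eqref{asy} is stable under small compactly supported perturbations of finite smoothness. Examples are $a=A(y^0)^{-\ell}$, $b=0$, with $A>0$ and $\ell>d/2$. Their energy is finite and is large when $A$ is large. They satisfy $|u|\le Ct^{-d/2}$ for $\tau\ge\tau_0$, and by \eqref{asy} this rate is attained on every timelike ray.
\end{remark}

\begin{remark}
The data are posed on a hyperboloid and do not vanish. Since $\tau_0$ is large, $u$ is pointwise small there. We do not treat compactly supported Cauchy data or the endpoint $p=1+1/d$. Theorem \ref{inst} is a linear statement, and we do not claim nonlinear instability.
\end{remark}

Section 2 collects some tools. Section 3 introduces the nodal coordinates and explains the strategy. Section 4 sets up a regularized problem, and Section 5 gives the uniform estimates for it. The two theorems are proved in Sections 6 and 7.

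\section{Preliminaries}

The first lemma lists the Moser, interpolation and elliptic estimates. They follow from the Euclidean ones on unit balls \cite{Ta}. Throughout, $k=2j$ is a large even integer and $D=\nabla\Delta^j$.

\begin{lemma}\label{moser}
Let $F$ be smooth. With constants that depend on $|f|_0$ in the estimates involving $F$,
\begin{gather*}
\|f_1f_2\|_i\lesssim|f_1|_0\|f_2\|_i+|f_2|_0\|f_1\|_i,\qquad \|F(f)\|_i\lesssim1+\|f\|_i,\\
\|\nabla^{i+1}(f_1f_2)-f_1\nabla^{i+1}f_2-f_2\nabla^{i+1}f_1\|_0\lesssim|\nabla f_1|_0\|f_2\|_i+|\nabla f_2|_0\|f_1\|_i,\\
\|\nabla^{i+1}F(f)-F'(f)\nabla^{i+1}f\|_0\lesssim|\nabla f|_0(1+\|f\|_i).
\end{gather*}
The first line also holds for the norms $|\cdot|_i$. Moreover,
\begin{gather}
|f|_{10}\lesssim|f|_0^{1-\vartheta}\|f\|_k^{\vartheta}+|f|_0,\qquad \vartheta=\vartheta(k)\to0\ \text{ as }k\to\infty,\label{interp}\\
\|f\|_k\lesssim\|\Delta^jf\|_0+|f|_0,\qquad \|f\|_{k+1+i}\lesssim\|Df\|_i+|f|_0\quad(i=0,1).\label{ell}
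\end{gather}
\end{lemma}

Reordering covariant derivatives produces curvature terms with two fewer derivatives.

The second lemma follows from the classical formula
\[
\int_0^{\pi/2}\cos^\alpha\theta\cos2l\theta\,d\theta=\frac{\pi\,\Gamma(\alpha+1)}{2^{\alpha+1}\,\Gamma(1+\frac\alpha2+l)\,\Gamma(1+\frac\alpha2-l)} .
\]

\begin{lemma}\label{four}
Let $0<\alpha<2$ and $q(\theta):=p|\cos\theta|^\alpha-2\kappa=\sum_{l\in\mathbb Z}q_le^{2il\theta}$. Then $q_l=q_{-l}$ is real, $\sum|q_l|<\infty$, $q_1>0$ and $q_2\ne0$.
\end{lemma}

The last lemma concerns functions of an elliptic operator. Let $s\ge1$, and let $\gamma$ be a smooth symmetric tensor with $|s^2\gamma-h^{-1}|_1$ small. On $L^2(\HH)$ put
\[
\Omega^2=1-\dv(\gamma\nabla\,\cdot\,),\qquad \Lambda=\log\Omega\ge0 .
\]
Bochner's formula gives $\|s^{-i}\nabla^if\|\lesssim\|\Omega^if\|$ for $i=1,2$. For a function $f$ on $\mathbb R$, set $[f]=\|f'\|_{L^2}^{1/2}\|f''\|_{L^2}^{1/2}$.

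\begin{lemma}\label{oper}
Let $\fd$ be a derivative in a parameter, a commutator with a differential operator of order at most one, or a sum of these. Put $E=\fd(\Omega^2)$. Then, for $i=0,1$,
\[
\|\fd f(\Lambda)\|\lesssim[f]\,\|\Omega^{-1}E\Omega^{-1}\|,\qquad
\|(\fd\Omega)\Omega^{-i}\|\le\sup_{0\le\varsigma\le1}\|\Omega^{\varsigma-1}E\Omega^{-\varsigma-i}\|.
\]
A part of $E$ that is a function of $\Omega$ may be removed from $E$; it contributes the term given by the ordinary chain rule. In particular, for a function $\beta$ on $\HH$,
\begin{equation}\label{comm}
\|[f(\Lambda),\beta]\|\lesssim s^{-1}[f]\,|\beta|_2,\qquad \|[\Omega,\beta]\|\lesssim s^{-1}|\beta|_2 .
\end{equation}
\end{lemma}

\begin{proof}
With $R_\lambda=(\Omega^2+\lambda)^{-1}$ we have
\[
\fd\Lambda=\tfrac12\int_0^\infty R_\lambda ER_\lambda\,d\lambda,\qquad \int_0^\infty\Omega^2R_\lambda^2\,d\lambda=1.
\]
The Cauchy--Schwarz inequality gives $\|\Omega^{\varsigma}\,\fd\Lambda\,\Omega^{\varsigma'}\|\le\frac12\|\Omega^{\varsigma-1}E\Omega^{\varsigma'-1}\|$. Now use
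\[
\fd e^{\zeta\Lambda}=\zeta\int_0^1e^{\varsigma\zeta\Lambda}\,\fd\Lambda\,e^{(1-\varsigma)\zeta\Lambda}\,d\varsigma .
\]
The case $\zeta=1$ gives the second bound. Imaginary $\zeta$, Fourier inversion and $\|\widehat{f'}\|_{L^1}\lesssim[f]$ give the first. These formulas are linear in $E$, which gives the statement on the chain rule. Finally, $E=[\Omega^2,\beta]$ satisfies $\|E\Omega^{-1}\|+\|\Omega^{-1}E\|\lesssim s^{-1}|\beta|_2$, and \eqref{comm} follows by interpolation.
\end{proof}

\section{Reformulation and main strategy}

\subsection{Reformulation}
The function $V=v/a$ solves
\begin{equation}\label{V}
V_{\tau\tau}+V+m\,g(V)=\tau^{-2}(\Delta V+B\cdot\nabla V+cV),\qquad (V,V_\tau)|_{\tau_0}=(1,b),
\end{equation}
where
\[
g(V)=|V|^\alpha V,\qquad m=\tau^{-\sigma}m_0,\qquad m_0=a^\alpha,\qquad B=2\nabla\log a,\qquad c=a^{-1}\Delta a-c_d .
\]
All coefficients are bounded, although $a$ may vanish at infinity.

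Let $T_0=\tau_0$, and let $T_1(y)<T_2(y)<\cdots$ be the successive zeros of $V(\cdot,y)$. Put
\[
s_0=\tau_0,\qquad s_n=\tau_0+(n-\tfrac12)\pi\quad(n\ge1),\qquad I_n=[s_n,s_{n+1}],\qquad \theta=s-\tau_0 .
\]
Let $T(s,y)$ be affine in $s$ on each $I_n$, with $T(s_n,\cdot)=T_n$. Define
\begin{gather*}
U(s,y)=V(T(s,y),y),\qquad P(s,y)=V_\tau(T(s,y),y),\qquad N=T_s,\\
w=\nabla T/T,\qquad X=\nabla U-P\nabla T,\qquad \nu=N^2/(1-|w|^2).
\end{gather*}
Then $U_s=NP$, the lapse $N$ is independent of $s$ on each $I_n$, and $U$ vanishes wherever $\cos\theta$ does. In the variables $(s,y)$, the derivatives $\partial_\tau$ and $\nabla$ become $N^{-1}\partial_s$ and $\nabla-N^{-1}\nabla T\,\partial_s$. Also, $m=T^{-\sigma}m_0$. So on each $I_n$, equation \eqref{V} reads
\begin{gather}
U_{ss}+\nu\big(U+mg(U)\big)=\nu H,\label{U}\\
H=T^{-2}\big(\Delta U-2N^{-1}\nabla T\cdot\nabla U_s-P\Delta T+2N^{-1}P\,\nabla T\cdot\nabla N+B\cdot X+cU\big).\notag
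\end{gather}
Let $G'=g$, $G(0)=0$, and
\[
e=\tfrac12(1-|w|^2)P^2+\tfrac12U^2+\tfrac12T^{-2}|\nabla U|^2+mG(U).
\]
This density is continuous in $s$. Multiplying \eqref{V} by $V_\tau$ and changing variables gives
\begin{equation}\label{e}
e_s=\dv(NT^{-2}PX)-N\big(T^{-3}|X|^2+\sigma T^{-1}mG(U)-T^{-2}P(B\cdot X+cU)\big).
\end{equation}

\subsection{Main strategy}
We expect $U\approx\rho\cos\theta$ with a slowly varying $\rho>0$. Then $g(U)$ is a smooth function of $U/\cos\theta$, so it can be differentiated in $y$ any number of times. This removes the first obstacle.

At low order, \eqref{U} and \eqref{e} are ordinary differential equations with integrable errors, but they lose derivatives. It therefore suffices to show that a norm of high order $k$ grows at most like $s^{C_*}$, with $C_*$ independent of $k$, and then to interpolate. We borrow this scheme from Rodnianski--Speck \cite{RS}.

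At top order we use Alinhac's good unknown \cite{Al1}. It solves a linear equation with potential $\fm q(\theta)$, where $\fm\sim s^{-\sigma}$. Gronwall's inequality alone would give $\exp(Cs^{1-\sigma})$. We treat the harmonics of $q$ in three ways.
\begin{enumerate}
\item The first harmonic is cancelled by adding to the energy a norm of $e$. The added term is positive because the equation is defocusing. This is the counterpart of the modified energies in \cite{KM,Mi}.
\item Away from $\Omega=l$, the $l$-th harmonic is removed by a normal form, as in \cite{Sh}.
\item The layer $|\log(\Omega/l)|\lesssim s^{-1/2}$ is crossed in a time of order $s^{1/2}$, so its effect has size $s^{1/2-\sigma}$. We absorb it by a monotone weight in frequency, in the spirit of the ghost weight of \cite{Al2}.
\end{enumerate}

\section{The regularized problem}

Let $1/2<\sigma<1$. Fix $n_*\ge1$ and put $s_*=s_{n_*}$. In this section and the next, $g$ is replaced by $(\epsilon^2+V^2)^{\alpha/2}V$. We take $\epsilon\in(0,1)$ so small that this changes $g$ and $g'$ by at most $s_*^{-2}$ on $[-2,2]$. Uniformly in $\epsilon$,
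\begin{equation}\label{symb}
|g'(V)|+|V^ig^{(i)}(V)|+|V^iG^{(i)}(V)|\le C_i\qquad(|V|\le2,\ i\ge0).
\end{equation}
We allow in \eqref{V} any smooth coefficients and data, with all derivatives bounded, such that
\begin{equation}\label{class}
\begin{gathered}
0\le m_0\lesssim1,\qquad|\nabla^im_0|\lesssim m_0\quad(i\le k+1),\qquad|B|_0\le4L,\\
|B|_{k+1}+|c|_{k+1}\lesssim1,\qquad|b|_{k+1}\lesssim\tau_0^{-2}.
\end{gathered}
\end{equation}
If \eqref{ass} holds with $r=k+2$, then mollifications of $\log a$ and $b$ give such coefficients. The class is preserved when $(m_0,B,c,b)$ is multiplied by a number in $[0,1]$.

On $I_n$ we define the top order norm
\[
\cN=\cN_n=1+\sup_{I_n}\Big(s^{-1/2}\|(U,P)\|_k+s^{-1}\|(U,P,T-s)\|_{k+1}+s^{-2}\|(U,T-s)\|_{k+2}\Big).
\]
Since $T$ is affine, $\|N\|_{k+1}\lesssim s\cN$. Our bootstrap hypothesis has two parts. First, the zeros $T_1,\dots,T_{n_*}$ exist, and they and $V$ are smooth, with bounded derivatives, for $\tau\le T_{n_*}(y)$. Second, on each $I_n$ with $n<n_*$,
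\begin{equation}\label{boot}
|N-1|_0\le s_n^{-\sigma+\delta},\qquad|U-\cos\theta|_0+|P+\sin\theta|_0\le\tfrac1{10},\qquad\cN_n\le s_n^{\Gamma_*}.
\end{equation}

We use the following conventions for constants.
\begin{itemize}
\item Constants in $\lesssim$ and $O(\cdot)$ may depend on $d,p,L,k,K$, but not on $\tau_0$, $n_*$, $\epsilon$. The letter $C_*$ denotes constants that depend \emph{only on $d,p,L$}.
\item $o(1)$ tends to zero as $\tau_0\to\infty$, for fixed $k,K$, uniformly in everything else.
\item $s^{\beta+}$ means $s^{\beta+c\delta}$, with an absolute constant $c$. We fix $\delta>0$ so small that $c\delta<\frac12(\sigma-\frac12)$ for $c=1$ and for the finitely many $c$ that occur. Thus $s^{-\sigma+}=o(s^{-1/2})$ and $s^{-2\sigma+}=o(s^{-1})$.
\end{itemize}
After $\delta$ we choose $\Gamma_*$, then $k$ with $\vartheta(k)(\Gamma_*+2)\le\delta$ in \eqref{interp}, and finally $\tau_*$.

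\begin{proposition}\label{prop}
There is $\Gamma_*=\Gamma_*(d,p,L)$ such that, for $\tau_0\ge\tau_*$, the bootstrap hypothesis implies \eqref{boot} with all right-hand sides halved.
\end{proposition}

\section{Uniform a priori estimates}

We assume the bootstrap hypothesis throughout this section. Put
\[
\rho_*=\sqrt{2e(s_*,\cdot)},\qquad \fm=s^{-\sigma}m_0\rho_*^\alpha .
\]
On $I_n$, put
\[
\rho=|U_s(s_{n+1},\cdot)|,\qquad Y=U-\rho\cos\theta,\qquad W=U/\cos\theta .
\]

\subsection{Estimates from the ordinary differential equation}

\begin{lemma}\label{low}
We have $|\rho_*-1|_6\lesssim\tau_0^{-\sigma+}$ and
\begin{gather}
|N-1|_{10}+s^{-1}|T-s|_{10}\lesssim s^{-\sigma+},\label{l1}\\
|U-\rho_*\cos\theta|_6+|P+\rho_*\sin\theta|_6+|P_s+\rho_*\cos\theta|_6+|W-\rho_*|_0\lesssim s^{-\sigma+},\label{l2}\\
|N-1+\kappa\fm|_0\lesssim s^{-2\sigma+}.\label{l3}
\end{gather}
The jump of $N$ at $s_n$ is $O(s_n^{-1-\sigma+})$ in the norm $|\cdot|_0$.
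\end{lemma}

\begin{proof}
Integrating \eqref{boot} gives $|T-s|_0\lesssim s^{1-\sigma+}$. Then \eqref{interp} gives \eqref{l1} and $|(U,P)|_{10}\lesssim s^{0+}$.

By the mean value theorem, $W$ takes values in $[\frac12,2]$. Each spatial norm of $W$ is bounded by the supremum over $I_n$ of the same norm of $(U,U_s)$. By \eqref{symb}, $g(U)=g(W\cos\theta)$ and $G(U)$ are smooth functions of $W$, uniformly in $\theta$ and $\epsilon$. Hence \eqref{U} and \eqref{e} give
\[
|H|_6+|e_s|_6\lesssim s^{-1-\sigma+}.
\]
Since $|e(\tau_0)-\frac12|_6\lesssim\tau_0^{-\sigma}$, we obtain the bound on $\rho_*$, and $|e-\frac12\rho_*^2|_6\lesssim s^{-\sigma+}$. At $s_{n+1}$ we have $\rho^2=2\nu e$, so $|\rho-\rho_*|_6\lesssim s^{-\sigma+}$.

Next, $Y$ solves
\begin{equation}\label{Y}
Y_{ss}+Y=(1-\nu)U-\nu mg(U)+\nu H,\qquad Y=Y_s=0\ \text{ at }s_{n+1}.
\end{equation}
The right side is $O(s^{-\sigma+})$ in $|\cdot|_6$, and $Y$ vanishes where $\cos\theta$ does. This proves \eqref{l2}.

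Multiply \eqref{U} by $N^{-2}\cos\theta$ and integrate by parts over $I_n$. With $b_0=b$, and $b_n=0$ for $n\ge1$, we get
\begin{equation}\label{N}
(N^{-2}-1)\int_{I_n}U\cos\theta\,ds=\int_{I_n}\frac{|w|^2U+mg(U)-H}{1-|w|^2}\cos\theta\,ds-\frac{b_n}N .
\end{equation}
Inserting \eqref{l2} gives $N^{-2}-1=2\kappa\fm+O(s^{-2\sigma+})$, which is \eqref{l3}.

Finally, fix $y$. Equation \eqref{U} says that
\[
(1-|w|^2)V_{\tau\tau}+V+mg(V)=H .
\]
On $I_{n-1}\cup I_n$, both $H$ and the variations of $|w|^2$ and $m$ are $O(s^{-1-\sigma+})$. So $V$ is within this distance, in $C^1$, of a solution of the homogeneous equation with frozen coefficients that vanishes at $T_n$. Since $g$ is odd, the zeros of that solution are equally spaced, with nondegenerate critical points midway between them. The zeros of $V$ are transversal, and $V_\tau(\tau_0)=O(\tau_0^{-2})$. Thus, on both intervals, $\pi N$ equals that spacing up to $O(s^{-1-\sigma+})$.
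\end{proof}

In particular, the first two bounds in \eqref{boot} are improved, and
\begin{equation}\label{small}
|\nabla(U,P,U_s,U_{ss})|_3=o(1).
\end{equation}

\begin{lemma}\label{high}
On $I_n$ we have $\|(U_s,U_{ss},W,\rho)\|_k\lesssim s^{1/2}\cN$ and
\begin{equation}\label{h1}
\big\|\big(N,\ Y,\ P+\rho\sin\theta,\ e-\tfrac12\rho^2,\ P^2-2e\sin^2\theta\big)\big\|_k\lesssim\cN .
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{moser} and \ref{low}, with $\|(N,U_s)\|_{k+1}\lesssim s\cN$, give $\|(H,w,T/s)\|_k\lesssim\cN$. Also $\|W\|_k\lesssim s^{1/2}\cN+\|N\|_k$. The right side of \eqref{N} is $O(s^{-\sigma+})$ pointwise, and $\int_{I_n}U\cos\theta\,ds$ is bounded below. So \eqref{N} gives
\[
\|N\|_k\lesssim\cN+s^{-\sigma+}\big(s^{1/2}\cN+\|N\|_k\big).
\]
Since $\sigma>1/2$, this yields $\|N\|_k\lesssim\cN$.

In the same way, the right side of \eqref{Y} is $O(\cN)$ in $\|\cdot\|_k$. Hence so are $Y$, $Y_s$ and $Y_{ss}$. The remaining bounds follow from the product estimate. Indeed, in each product, a factor of size $s^{1/2}\cN$ in $\|\cdot\|_k$ is multiplied by one of size $s^{-\sigma+}$ in $|\cdot|_0$.
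\end{proof}

\subsection{The top order equations}
Define
\[
z=s^{-1}(DU-P\,DT),\qquad\eta=\Delta^je .
\]
We identify the one-form $z$ with its components in a global orthonormal frame with bounded covariant derivatives. The standard frame of the half-space model will do. Put
\[
\mathbf v=\frac{Nw}{(1-|w|^2)T},\qquad\gamma=\nu T^{-2}h^{-1}+\mathbf v\otimes\mathbf v,\qquad
\mathcal T=\mathbf v\cdot\nabla+\tfrac12\dv\mathbf v .
\]
Let $\Omega$ and $\Lambda$ be the operators of Section 2 associated with $\gamma$. We write
\[
\dot f=f_s+\mathcal Tf\quad\text{for functions},\qquad \dot A=A_s+[\mathcal T,A]\quad\text{for operators}.
\]
Since $\mathcal T$ is real and skew-adjoint, the Leibniz rule holds for the pairings
\[
\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\bar f_2,\qquad (f_1,f_2)=\int f_1f_2 ,
\]
which are summed over components.

By \eqref{l1}, $|s^2\gamma-h^{-1}|_3\lesssim s^{-\sigma+}$ and $|\mathbf v|_3+|\partial_s(s^2\gamma)|_1\lesssim s^{-1-\sigma+}$. Hence
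\[
(\Omega^2)^{\displaystyle\cdot}=-2s^{-1}(\Omega^2-1)+E_1,\qquad\|\Omega^{-1}E_1\Omega^{-1}\|+\|E_1\Omega^{-2}\|\lesssim s^{-1-\sigma+}.
\]
Lemma \ref{oper} then gives $\|\dot\Omega\Omega^{-1}\|\le C_*s^{-1}$ and, for $f=f(s,\xi)$,
\begin{equation}\label{dotf}
f(\Lambda)^{\displaystyle\cdot}=f_s(\Lambda)-s^{-1}(1-\Omega^{-2})f'(\Lambda)+O\big([f]\,s^{-1-\sigma+}\big).
\end{equation}

For $y_0\in\HH$, let
\[
\varpi=(\cosh\operatorname{dist}(y,y_0))^{-d},\qquad Z=\varpi z,\qquad\psi=\Omega Z+i\dot Z .
\]
Then $\sup_{y_0}\|\varpi f\|$ is equivalent to $\|f\|_0$, and $\|\psi\|\lesssim\cN$. All estimates below are uniform in $y_0$.

\begin{lemma}\label{top}
On $I_n$,
\begin{gather}
\dot\psi=-i\Omega\psi-i\fm q(\theta)Z+F,\qquad\|F\|\le C_*s^{-1}\|\psi\|+o(s^{-1})\cN,\label{psi}\\
s^{-1}\nabla\eta=\rho_*(z\cos\theta-\dot z\sin\theta)+O(s^{-1/2}\cN),\label{grad}\\
\eta_s=-s^{-1}\dv\big(\rho_*z\sin\theta+\eta\,\mathbf h+O(s^{-1/2}\cN)\big)+O(s^{-1}\cN).\label{eta}
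\end{gather}
Here $|\mathbf h|_1\lesssim s^{-\sigma+}$, and the errors in \eqref{grad} and \eqref{eta} are measured in $\|\cdot\|_0$. At each $s_n$, the functions $z$ and $\eta$ are continuous, and $\dot Z$ jumps by $o(s^{-1})(\cN_{n-1}+\cN_n)$ in $L^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{psi}.} Write \eqref{V} in the variables $(s,y)$ as $\mathcal E(U,T)=0$. Then
\[
\mathcal E=\sum_i\mathsf a_i(\mathbf t)J_i+mg(U),
\]
where the $\mathsf a_i$ are fixed smooth functions and
\begin{align*}
J&=(U,\,U_s,\,U_{ss},\,s^{-1}\nabla U,\,s^{-1}\nabla U_s,\,s^{-2}\Delta U),\\
\mathbf t&=(N,\,T/s,\,s^{-1}\nabla T,\,s^{-1}\nabla N,\,s^{-2}\Delta T,\,s^{-1}B,\,s^{-2}c).
\end{align*}
Both $J$ and $\mathbf t$ are bounded. By Lemmas \ref{low} and \ref{high},
\[
|\nabla\mathbf t|_0\lesssim s^{-\sigma+},\qquad\|\mathbf t\|_k\lesssim\cN,\qquad|\nabla J|_0=o(1),\qquad\|J\|_k\lesssim s^{1/2}\cN .
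\]
Apply $D$. By Lemma \ref{moser}, the Leibniz and chain rule remainders in the sum are bounded by
\[
|\nabla\mathbf t|_0\|J\|_k+\big(|\nabla J|_0+|\nabla\mathbf t|_0\big)(1+\|\mathbf t\|_k)=o(\cN).
\]
Writing $g(U)$ as a function of $W$, we see that the remainder from $mg(U)$ is $O(s^{1/2-\sigma}\cN)$. The terms in which $D$ falls on $B$ or $c$ are $O(s^{-1})$. The curvature terms are bounded by
\[
s^{-1}\|(U,U_s,N,T-s)\|_k+s^{-2}\|(U,T-s)\|_{k+1}=o(\cN).
\]
For $T-s$ we have here interpolated between $s^{-1}\|T-s\|_{k+1}\le\cN$ and $s^{-1}|T-s|_0=o(1)$. Therefore the linearization satisfies $\mathcal E'(U,T)[DU,DT]=o(\cN)$ in $\|\cdot\|_0$.

A variation $(U_1,T_1)$ of $(U,T)$ changes $V$, at fixed $\tau$, by $U_1-PT_1$. Since $V$ solves \eqref{V}, it follows that $\mathcal E'(U,T)[U_1,T_1]=\mathcal L(U_1-PT_1)$, where $\mathcal L$ is the linearization of \eqref{V}. This is an identity between jets, so it also holds for tensor-valued variations. Hence $\mathcal L(sz)=o(\cN)$.

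Up to the term containing $B$, and up to terms $o(s^{-1})(1,\partial_s,s^{-1}\nabla)$, we have
\[
\nu\mathcal L=(\partial_s+\mathcal T)^2-\dv(\gamma\nabla\,\cdot\,)+\nu(1+mg'(U)).
\]
By \eqref{l2} and \eqref{l3}, $\nu(1+mg'(U))=1+\fm q(\theta)+O(s^{-2\sigma+})$.

There remain the term containing $B$, the connection terms of the frame, and the commutators with $s$ and $\varpi$. After division by $s$ and multiplication by $\varpi$, they are bounded by $C_*s^{-1}(|Z|+|\dot Z|+s^{-1}|\nabla Z|)$. This constant does not depend on $k$ or $K$. Thus $\ddot Z+\Omega^2Z+\fm qZ$ obeys the bound stated for $F$. So does $\dot\Omega Z$, and \eqref{psi} follows.

\emph{Step 2: proof of \eqref{grad} and of the jump estimate.} By \eqref{small} and Lemma \ref{high},
\[
D(NP)=N\,DP+P\,DN+o(\cN).
\]
Hence
\begin{equation}\label{zs}
z_s=s^{-1}N\big(DP-N^{-1}P_s\,DT\big)-s^{-1}z+o(s^{-1})\cN .
\end{equation}
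The function $N^{-1}P_s=V_{\tau\tau}$ is continuous in $s$. So the jump estimate follows from the one for $N$ in Lemma \ref{low}.

Since $P_s=-U+O(s^{-\sigma+})$, formula \eqref{zs} gives
\[
P\dot z+Uz=s^{-1}(P\,DP+U\,DU)+O(s^{-\sigma+}\cN).
\]
On the other hand, the definition of $e$ and Lemma \ref{moser} give
\[
s^{-1}De=s^{-1}(P\,DP+U\,DU)+O(s^{-1/2}\cN).
\]
Now \eqref{grad} follows from \eqref{l2}.

\emph{Step 3: proof of \eqref{eta}.} Apply $\Delta^j$ to \eqref{e}. Since $\|X\|_k\lesssim s\cN$, the undifferentiated terms contribute $O(s^{-1}\cN)$. Let $\beta=Ns^2T^{-2}$, so that $|\beta-1|_2\lesssim s^{-\sigma+}$ and $\|\beta\|_k\lesssim\cN$. The flux in \eqref{e} is
\[
s^{-1}\beta\,\big(P\,s^{-1}\nabla U-P^2s^{-1}\nabla T\big).
\]
By Lemma \ref{moser}, $\Delta^j$ of its divergence equals
\[
s^{-1}\dv\Big(\beta Pz-\beta\,\Delta^j(P^2)\,s^{-1}\nabla T+\beta\,\Delta^jP\,s^{-1}\nabla U+\Delta^j\beta\,s^{-1}PX\Big)+O(s^{-1}\cN).
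\]
Indeed, in the remainders, $\|P\|_k\lesssim s^{1/2}\cN$ is always multiplied by a factor $O(s^{-\sigma+})$. The last two terms in the bracket are $O(s^{-1/2}\cN)$. By \eqref{h1}, $\Delta^j(P^2)=2\eta\sin^2\theta+O(\cN)$. This proves \eqref{eta}, with $\mathbf h=2\beta s^{-1}\nabla T\sin^2\theta$.
\end{proof}

\subsection{The energy estimate}
Fix smooth functions $\zeta,\chi$ with values in $[0,1]$. We take $\zeta=1$ on $[-\frac18,\frac18]$, supported in $[-\frac14,\frac14]$. We take $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. For $l\ge2$, put
\[
\omega_l(\xi)=1+\big(s^{-1}+(\xi-\log l)^2\big)^{-1/2},\qquad\chi_l(\xi)=\chi\big(s^{1/2}(\xi-\log l)\big).
\]
For $l\le1$, put $\omega_l=\chi_l=1$. The weight in frequency is
\[
M(\xi)=1+s^{-\delta}\sum_{l\ge2}|q_l|\int_{-\infty}^{\xi-\log l}\frac{\zeta(x)\,dx}{(s^{-1}+x^2)^{1/2}} .
\]
Then $M=1+o(1)$, and $M=1$ for $e^\xi\le\frac32$. Moreover,
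\begin{equation}\label{M}
0\le M'\lesssim s^{1/2},\qquad[M]\lesssim s^{1/2},\qquad M_s=o(s^{-1}),\qquad\sum_l|q_l|\omega_l\lesssim1+s^\delta M'.
\end{equation}

Let $h_l=q_lM$ for $|l|\ne1$, and $h_{\pm1}=q_1(M-1)$. Define
\[
\Xi_l(\xi)=\frac{\chi_lh_l}{4e^\xi(e^\xi-l)},
\]
cut off smoothly for $\xi<-1$. There is no singularity when $l=1$, because $h_1$ vanishes near $\xi=0$. For $l\ge2$ and $\xi\ge -2$, we have $|e^\xi-l|\gtrsim l\min(1,|\xi-\log l|)$. It follows that
\begin{equation}\label{Xi}
\begin{gathered}
(|l|+e^\xi)|\Xi_l|\lesssim|q_l|\omega_l,\qquad[\Xi_l]\lesssim|q_l|\,s,\\
|\partial_s\Xi_l|+s^{-1}|\Xi_l'|+|(1-\chi_l)h_l|\lesssim s^{-1/2}|q_l|\omega_l .
\end{gathered}
\end{equation}

From now on these functions are evaluated at $\Lambda$. Put $\mu=2q_1\fm\rho_*^{-2}+s^{-1}$, and define $Q=Q_1+Q_2+Q_3$ by
\begin{gather*}
Q_1=\tfrac12\int\mu\varpi^2\eta^2+q_1\cos^2\theta\,\langle\fm Z,Z\rangle,\qquad Q_2=\tfrac12\langle M\psi,\psi\rangle,\\
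Q_3=\operatorname{Re}\sum_{l\in\mathbb Z}e^{2il\theta}(\psi,\fm\,\Xi_l\psi).
\end{gather*}
We have $q_1>0$, $|\fm|_2\lesssim s^{-\sigma}$ and $\omega_l\lesssim s^{1/2}$. Therefore
\begin{equation}\label{equiv}
Q=\big(\tfrac12+o(1)\big)\|\psi\|^2+\tfrac12\int\mu\varpi^2\eta^2,\qquad\mu\ge s^{-1}.
\end{equation}

\begin{lemma}\label{energy}
On $I_n$,
\[
\frac{dQ}{ds}\le C_*s^{-1}Q+o(s^{-1})\cN^2 .
\]
The jump of $Q$ at $s_n$ is $o(s^{-1})(\cN_{n-1}+\cN_n)^2$.
\end{lemma}

\begin{proof}
We write $\doteq$ for equality up to an error bounded by $C_*s^{-1}Q+o(s^{-1})\cN^2$.

\emph{Step 1: the term $Q_1$.} We have $|\mu_s|\le s^{-1}\mu$, $\mu\lesssim s^{-\sigma}$ and $|\nabla(\mu\varpi^2)|\lesssim\mu\varpi^2$. Multiply \eqref{eta} by $\mu\varpi^2\eta$ and integrate by parts. The term containing $\mathbf h$ is a transport term and contributes $O(s^{-1-\sigma+})Q$. By \eqref{grad}, $\|s^{-1}\nabla\eta\|_0\lesssim\cN$. So the errors of size $s^{-1/2}\cN$ contribute $O(s^{-1/2-\sigma})\cN^2$. The remaining errors are $O(s^{-1-\sigma/2})\cN Q^{1/2}$. Thus, using \eqref{grad} again,
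\[
\frac d{ds}\,\frac12\int\mu\varpi^2\eta^2\doteq\int\mu\varpi^2\rho_*\sin\theta\;s^{-1}\nabla\eta\cdot z
\doteq2q_1\big\langle\fm Z,\ Z\sin\theta\cos\theta-\dot Z\sin^2\theta\big\rangle .
\]
Adding the derivative of the second term of $Q_1$, we find
\[
\frac{dQ_1}{ds}\doteq2q_1\cos2\theta\,\langle\fm Z,\dot Z\rangle .
\]

\emph{Step 2: the term $Q_2$.} By \eqref{psi},
\[
\frac{dQ_2}{ds}\doteq\tfrac12\langle\dot M\psi,\psi\rangle-q(\theta)\langle M\dot Z,\fm Z\rangle .
\]
On the support of $M'$ we have $1-\Omega^{-2}\ge\frac12$. So \eqref{dotf} and \eqref{M} give
\begin{equation}\label{damp}
\langle\dot M\psi,\psi\rangle\le-\frac1{2s}\langle M'\psi,\psi\rangle+o(s^{-1})\|\psi\|^2 .
\end{equation}
Combining with Step 1,
\begin{align}
\frac d{ds}(Q_1+Q_2)&\doteq\tfrac12\langle\dot M\psi,\psi\rangle-\sum_le^{2il\theta}\langle h_l\dot Z,\fm Z\rangle\notag\\
&\doteq\tfrac12\langle\dot M\psi,\psi\rangle-\tfrac12\operatorname{Im}\sum_le^{2il\theta}(\psi,\fm\,h_l\Omega^{-1}\psi).\label{Q12}
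\end{align}
In the last line we commuted $\fm$ with $h_l$ and with $\Omega$. By \eqref{comm}, this costs $O(|q_l|s^{-1/2-\sigma})\|\psi\|^2$ for each $l$.

\emph{Step 3: the term $Q_3$.} Differentiate $Q_3$ using \eqref{psi}. The factor $e^{2il\theta}$ and the term $-i\Omega\psi$ give
\[
2\operatorname{Im}\sum_le^{2il\theta}\big(\psi,\fm(\Omega-l)\Xi_l\psi\big)=\tfrac12\operatorname{Im}\sum_le^{2il\theta}(\psi,\fm\,\chi_lh_l\Omega^{-1}\psi).
\]
This cancels the sum in \eqref{Q12}, except for the part containing $1-\chi_l$. The other terms fall into two classes.

In the first class are the following terms.
\begin{itemize}
\item Those containing $[\Omega,\fm]$ or $\dot\fm$. They are $O(s^{-1/2-\sigma})\|\psi\|^2$.
\item The last term of \eqref{dotf} for $f=\Xi_l$. In total it gives $O(s^{-2\sigma+})\|\psi\|^2$.
\item Those containing $F$. They are $O(s^{1/2-\sigma})\|F\|\|\psi\|$.
\end{itemize}
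All of these are $\doteq0$.

In the second class are the part containing $1-\chi_l$, the first two terms of \eqref{dotf} for $f=\Xi_l$, and the terms produced by $-i\fm qZ$. By \eqref{Xi} and $s^{-2\sigma}\le s^{-1/2-\sigma}$, each has the form
\[
(\psi_1,\beta_1f(\Lambda)\beta_2\psi_2),\qquad\psi_i\in\{\psi,Z\},\quad|f|\le|q_l|\omega_l,\quad|\beta_1|_2|\beta_2|_2\lesssim s^{-1/2-\sigma}.
\]
Since $[\omega_l^{1/2}]\lesssim s^{3/4}$ and $\omega_l\ge1$, estimate \eqref{comm} gives
\[
\|\omega_l^{1/2}\beta\psi_i\|\lesssim|\beta|_2\,\|\omega_l^{1/2}\psi\| .
\]
By \eqref{M}, the second class is therefore bounded by a constant times
\[
s^{-1/2-\sigma}\sum_l|q_l|\,\|\omega_l^{1/2}\psi\|^2\lesssim s^{-1/2-\sigma}\|\psi\|^2+s^{-1/2-\sigma+\delta}\langle M'\psi,\psi\rangle .
\]
Since $\sigma>\frac12+\delta$, the last term is absorbed by \eqref{damp}. This proves the differential inequality.

\emph{Step 4: the jumps.} At $s_n$, the jump of $s^2\gamma$ is $O(s^{-1-\sigma+})$ in $|\cdot|_0$ and $O(s^{-\sigma+})$ in $|\cdot|_1$. Join the two values of $\gamma$ by a segment. The derivative of $\Omega^2$ along it obeys the same bounds as $E_1$. By Lemma \ref{oper}, the operators $M$ and $\fm\,\Xi_l$ jump by $O(s^{-1/2-\sigma+})$ and $O(|q_l|s^{-2\sigma+})$, respectively. Also, $\Omega Z$ jumps by $O(s^{-1-\sigma+})\|\psi\|$. Lemma \ref{top} controls the jump of $\dot Z$, and $Z$ and $\eta$ are continuous. This proves the last claim.
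\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Let $\cQ_n^2=1+\sup_{y_0}\sup_{I_n}Q$. We first show that
\begin{equation}\label{NQ}
\cN_n\lesssim\cQ_n .
\end{equation}
By \eqref{equiv}, on $I_n$,
\[
\|(z,z_s)\|_0+s^{-1}\|z\|_1+s^{-1/2}\|\eta\|_0\lesssim\cQ_n .
\]
At a nodal endpoint of $I_n$ we have $U=0$ and $|P|\ge\frac12$, so $DT=-sz/P$. At $s_0$, the function $T$ is constant. Since $T$ is affine in $s$, \eqref{ell} gives on all of $I_n$
\[
s^{-1}\|(T-s,N)\|_{k+1}+s^{-2}\|T-s\|_{k+2}\lesssim\cQ_n .
\]
Next, the identities
\[
DU=sz+P\,DT,\qquad DU_s=(sz)_s+P\,DN+P_s\,DT,\qquad P=U_s/N
\]
give $s^{-1}\|(U,P)\|_{k+1}+s^{-2}\|U\|_{k+2}\lesssim\cQ_n$. Finally, $\|e\|_k\lesssim s^{1/2}\cQ_n$ by \eqref{ell}. Then \eqref{h1} bounds first $\|\rho\|_k$, and then $\|(U,P)\|_k$, by a constant times $s^{1/2}\cQ_n+\cN_n$. Altogether, $\cN_n\lesssim\cQ_n+s^{-1/2}\cN_n$, and \eqref{NQ} follows.

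At $s_0$ we have $z=0$ and $\|\eta\|_0\lesssim1$. By \eqref{zs}, $\|z_s\|_0=o(\cN_0)$ there. So $Q(s_0)=o(\cN_0^2)$.

The constant in \eqref{NQ} depends on $k$ and $K$, but in Lemma \ref{energy} it is multiplied by $o(1)$. Hence, for $\tau_0$ large, $\cQ_0\le2$ and
\[
\cQ_n^2\le\cQ_{n-1}^2+C_*s_n^{-1}\big(\cQ_{n-1}^2+\cQ_n^2\big).
\]
It follows that $\cN_n\lesssim\cQ_n\le2s_n^{C_*}$, with a new $C_*=C_*(d,p,L)$. Take $\Gamma_*=C_*+1$. For $\tau_0$ large, this halves the last bound in \eqref{boot}. The other two were improved in Lemma \ref{low}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The regularized solutions}
Fix $n_*$, $\epsilon$ and coefficients satisfying \eqref{class}. Multiply $(m_0,B,c,b)$ by $\iota\in[0,1]$. Let $\mathcal I$ be the set of $\iota$ for which the bootstrap hypothesis holds. For $\iota=0$ we have $V=\cos(\tau-\tau_0)$ and $T=s$, so $0\in\mathcal I$.

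We use the standard local theory of semilinear wave equations with smooth nonlinearity \cite{Ho}. Smooth solutions exist locally, depend continuously on the coefficients and data, and remain smooth while they are bounded. By finite speed of propagation and the homogeneity of $\HH$, these facts hold in uniformly local norms.

The graph of $T_{n_*}$ is uniformly spacelike, and the zeros of $V$ are uniformly transversal. Thus Proposition \ref{prop} and the implicit function theorem show that $\mathcal I$ is open. The bounds \eqref{boot} pass to limits in $\iota$, and the limit solution is bounded, hence smooth. So $\mathcal I$ is also closed, and $1\in\mathcal I$.

\subsection{Passage to the limit}
Take $r=k+2$. Let $n_*\to\infty$ and $\epsilon\to0$, and remove the mollification of the data. By Lemma \ref{low} and the chain rule, the solutions $V$ are bounded in $W^{2,\infty}_{loc}$. A subsequence converges in $C^1_{loc}$ to a solution of \eqref{V} with $g(V)=|V|^\alpha V$. Then $v=aV$ is a regular solution. It is unique by the local energy inequality, since $g$ is locally Lipschitz.

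Along a further subsequence, each $T_n$ converges in $C^1_{loc}$, and $\rho_*$ converges locally uniformly to some $\rho_+$. Put $a_+=a\rho_+$. Then $|a_+/a-1|\lesssim\tau_0^{-1/2}$, and Lemma \ref{low} gives
\begin{gather*}
|U-\rho_+\cos\theta|+|P+\rho_+\sin\theta|+s^{-1}|X|\lesssim s^{-\sigma+},\\
N=1-\kappa s^{-\sigma}a_+^\alpha+O(s^{-2\sigma+}).
\end{gather*}
The last error is integrable in $s$. Hence there is a continuous function $T_+$ such that
\[
\tau=T(s,y)=s-\frac\kappa{1-\sigma}s^{1-\sigma}a_+^\alpha+T_+(y)+O(s^{1-2\sigma+}).
\]
Since $|s-\tau|\lesssim s^{1-\sigma}$, we have $s^{1-\sigma}=\tau^{1-\sigma}+O(\tau^{1-2\sigma})$. So, with $\varphi_+=-T_+-\tau_0$,
\[
\theta=\Theta+O(\tau^{1-2\sigma+})=\Theta+O(\tau^{1/2-\sigma}).
\]
As $v=aU$, $v_\tau=aP$ and $\nabla v=aX+U\nabla a$, this proves \eqref{asy}.

\subsection{Finite energy}
Suppose that $\int a^2y^0\,dy<\infty$. Then the energy flux $\mathcal F$ of $u$ through $\{\tau=\tau_0\}$ is finite. Cut off the data outside the ball of radius $R$ in $\HH$, with a cutoff whose gradient is bounded uniformly in $R$. Beyond the support, bend the hyperboloid into a spacelike Cauchy surface that is flat outside a compact set, and extend the data by zero.

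Since $p\le1+2/d$, the nonlinearity is Lipschitz on bounded sets from $H^1$ to $L^2$. The energy method gives a global solution $u_R$, and its energy tends to $\mathcal F$ as $R\to\infty$. By finite speed of propagation, $u_R=u$ on any given compact subset of $\{\tau\ge\tau_0\}$ once $R$ is large.

A weak limit of the $u_R$ is therefore a global solution that extends $u$ and has energy at most $\mathcal F$. Its energy in $\{|x|^2\le t^2-\tau_0^2\}$ at time $t$ equals the flux through the part of the hyperboloid below that time, which tends to $\mathcal F$. So the remaining energy tends to zero. \qed

\section{Proof of Theorem \ref{inst}}

Here $0<\sigma<\frac12$ and $0<\alpha<1$. The energy
\[
\tfrac12(\bar v_\tau^2+\bar v^2)+\tau^{-\sigma}\frac{|\bar v|^{p+1}}{p+1}
\]
has logarithmic derivative at most $C\tau^{-2}$, so it is bounded. Its logarithmic derivative is then $O(\tau^{-1-\sigma})$, so it has a positive limit. Write $(\bar v,\bar v_\tau)=R(\cos\phi,-\sin\phi)$. Then $R\to A>0$ and, with $\varepsilon=A^\alpha\tau^{-\sigma}$,
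\[
\phi_\tau=1+\varepsilon|\cos\phi|^{p+1}+o(\varepsilon).
\]
In this section $o(\cdot)$ refers to $\tau\to\infty$.

Replace $-\Delta$ by a large number $\lambda$. The linearized equation becomes
\[
z_{\tau\tau}+4z+\varepsilon\big(\mathsf d+q(\phi)+o(1)\big)z=0,\qquad\mathsf d=2\kappa+\varepsilon^{-1}\big((\lambda+c_d)\tau^{-2}-3\big).
\]
Let $S_\lambda(\tau)$ be its fundamental matrix, with $S_\lambda(\tau_0)=I$. There is $\tau_1\sim\sqrt{\lambda/3}$ at which $\mathsf d=\mathsf d_0:=8\kappa-q_0$. For a small $c>0$, put $\tau_2=\tau_1+c\tau_1^{1-\sigma}$. On $[\tau_1,\tau_2]$ we have $\mathsf d_\tau=O(\tau^{\sigma-1})$, and so $|\mathsf d-\mathsf d_0|\le\frac12|q_2|$. Recall that $q_2\ne0$ by Lemma \ref{four}.

On this interval, $\zeta=e^{2i\phi}(2z+iz_\tau)$ satisfies
\[
\zeta_\tau=i\varepsilon\Big(2|\cos\phi|^{p+1}\zeta-\tfrac14(\mathsf d+q(\phi))(\zeta+e^{4i\phi}\bar\zeta)\Big)+o(\varepsilon)|\zeta| .
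\]
Let $\mathcal B$ be a primitive in $\phi$ of the mean-zero part of the periodic real-linear map on the right, divided by $\varepsilon$. The substitution $\zeta=(1+\varepsilon\mathcal B)\tilde\zeta$ gives
\[
\tilde\zeta_\tau=\tfrac{i\varepsilon}4\Big((\mathsf d_0-\mathsf d)\tilde\zeta-q_2\overline{\tilde\zeta}\Big)+o(\varepsilon)|\tilde\zeta| .
\]
Hence $J=-\operatorname{sgn}(q_2)\operatorname{Im}\tilde\zeta^2$ satisfies
\[
J_\tau\ge\tfrac15\varepsilon|q_2||\tilde\zeta|^2\ge\tfrac15\varepsilon|q_2|J .
\]
Starting from $J(\tau_1)=|\tilde\zeta(\tau_1)|^2=1$, we obtain $|S_\lambda(\tau_2)S_\lambda(\tau_1)^{-1}|\ge\exp(c'\tau_1^{1-2\sigma})$. Since $\det S_\lambda=1$, we have $|S_\lambda^{-1}|=|S_\lambda|$. Therefore, for all large $\lambda$,
\[
\sup_{\tau_0\le\tau\le\sqrt\lambda}|S_\lambda(\tau)|\ge\exp\big(c''\lambda^{\frac12-\sigma}\big).
\]
The spectrum of $-\Delta$ on $\HH$ is $[(d-1)^2/4,\infty)$. By the spectral theorem, the estimate in Theorem \ref{inst} would bound the left side by a power of $\lambda$. This is a contradiction. \qed

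\end{document}
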